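\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Bigc}{\mathrm{Big}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Differentiability of the $F$-signature function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-signature function of a globally $F$-regular projective variety is shown to be of class $C^{1,1}$ on the big cone. This is sharp in every positive characteristic and every dimension at least two, already on the ample cone of a smooth variety.
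\end{abstract}

\maketitle

\section{Introduction}
\subsection{The $F$-signature function}
Let $X$ be a normal projective variety of dimension $n\geq 1$ over an algebraically closed field $k$ of characteristic $p>0$. We write $F$ for the absolute Frobenius, and $q=p^e$. For a Cartier divisor $D$, let $I_e(D)\subset H^0(X,D)$ be the subspace of sections $f$ for which the map $\OO_X\to F^e_*\OO_X(D)$, $1\mapsto f$, does not split, and put
\begin{equation}
a_e(D):=\dim_k H^0(X,D)/I_e(D).
\end{equation}
This is the number of copies of $\OO_X$ which split off from $F^e_*\OO_X(D)$. The variety $X$ is \emph{globally $F$-regular} if for every effective Weil divisor $D$ the natural map $\OO_X\to F^e_*\OO_X(D)$ splits for some $e$. Such varieties are the characteristic $p$ counterparts of varieties of Fano type \cite{Sm,SS}, and from now on $X$ is one of them.

The $F$-signature \cite{HL,Tu} is a numerical invariant of local rings which is positive exactly for the strongly $F$-regular ones \cite{AL}. If $L$ is ample, the $F$-signature of the section ring $\bigoplus_{m\geq 0}H^0(X,mL)$ at its vertex is
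\begin{equation}\label{sig}
s_X(L)=\lim_{e\to\infty}\frac{1}{q^{n+1}}\sum_{m\geq 0}a_e(mL),
\end{equation}
see \cite[\S 4]{LP1}. Its dependence on $L$ was first studied by Von Korff \cite{VK}, for toric varieties. In general, Lee-Pande \cite{LP1} proved that $s_X$ extends to a locally Lipschitz function
\begin{equation}
s_X:\Amp(X)\to\RR_{>0},
\end{equation}
homogeneous of degree $-1$, on the ample cone in $N^1(X,\RR)$, and that it extends continuously to nonzero nef classes. More recently they constructed a continuous and positive extension to the big cone $\Bigc(X)$ \cite[Theorem 3.16]{LP2}. Explicit computations on Hirzebruch surfaces can be found in \cite{LPS}.

In this paper $s_X$ denotes the continuous function on $N^1(X,\RR)\setminus\{0\}$ which is homogeneous of degree $-1$ and is given by \eqref{sig} on Cartier divisors. Its existence is part of Theorem \ref{t2} below, so our arguments do not depend on \cite{LP2}.

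\subsection{Sharp regularity}
The theory of $s_X$ in \cite{LP1,LP2} runs parallel to that of the volume of divisors, but it stops at Lipschitz continuity. The volume function of a complex projective manifold is known to be $C^1$ on the big cone, by Boucksom-Favre-Jonsson \cite{BFJ} and Lazarsfeld-Musta\c{t}\u{a} \cite{LM}, and even $C^{1,1}$, by Cao-Tosatti \cite{CT}. Those proofs go through a formula for the derivative in terms of positive intersection products or restricted volumes, and no such description is available for $s_X$. To our knowledge it has been open whether $s_X$ is differentiable, even on the ample cone of a smooth surface. We settle this in all dimensions, and with no assumption on the singularities of $X$:

\begin{theorem}\label{t1}
For every globally $F$-regular projective variety $X$, the function $s_X$ is differentiable on $\Bigc(X)$ and its gradient is locally Lipschitz there.
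\end{theorem}

The proof also controls $s_X$ near pseudoeffective classes which are not big. The next statement extends the Lipschitz bound of \cite{LP1} from the ample cone to all nonzero classes.

\begin{theorem}\label{t2}
The limit \eqref{sig} exists for every Cartier divisor $L\not\equiv 0$. It is the restriction of a unique locally Lipschitz function on $N^1(X,\RR)\setminus\{0\}$ which is homogeneous of degree $-1$, and this function vanishes outside $\Bigc(X)$.
\end{theorem}

\begin{rmk}
Differentiability can fail on the boundary of the big cone. On $\PP^1\times\PP^1$ one finds from \eqref{integral} below that $s_X(1,y)=\max(y,0)$ for $|y|\leq \frac12$.
\end{rmk}

The volume is a polynomial on the ample cone, so one might hope that $s_X$ also gains regularity there. Our last result rules this out, and shows that Theorem \ref{t1} is sharp even for $F$-signatures of section rings of ample divisors.

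\begin{theorem}\label{t3}
For every $k$ and every $n\geq 2$ there are a smooth, rational, globally $F$-regular projective $n$-fold $X$ over $k$, an ample $\mathbb{Q}$-divisor $\xi$ and a Cartier divisor $v$ such that
\begin{equation}\label{segment}
\ve\mapsto s_X(\xi+\ve v)
\end{equation}
is not twice differentiable at $\ve=0$.
\end{theorem}

\begin{rmk}
By Theorem \ref{t1} and Rademacher's theorem, the big classes where $s_X$ is not twice differentiable form a set of measure zero. We do not know whether they can be dense in an open subset of the ample cone.
\end{rmk}

Section \ref{s2} contains the proofs of Theorems \ref{t1} and \ref{t2}. There we write $s_X(\xi)$ as the integral, over the ray through $\xi$, of a density $\rho_X$. This density is usually not differentiable. However, it is a signed sum of three functions whose derivatives in ample directions increase along big directions, and for such functions integration along rays gains a full derivative. In section \ref{s3} we prove Theorem \ref{t3}, by computing $\rho_X$ for a blowup of a Hirzebruch surface at seven points.

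\section{Lipschitz bounds for the gradient}\label{s2}
Write $V=N^1(X,\RR)$. We take two facts from \cite[\S 3 and \S 4]{LP1}. First, numerically trivial line bundles on $X$ are trivial, so $\Pic(X)$ is a lattice in $V$. We fix a basis of this lattice and let $\|\cdot\|$ be the corresponding $\ell^1$ norm. Second, there is a constant $R_0$ such that, for all $e\geq 1$,
\begin{equation}\label{support}
a_e(D)=0\quad\text{whenever }\|D\|>R_0q.
\end{equation}

Let $\pi:Y\to X$ be a birational morphism from a projective variety, and let $M$ be a vector bundle on $Y$. For $D\in\Pic(X)$ set
$$h^M_e(D):=h^0(Y,F^{e*}M\otimes\pi^*\OO_X(D)).$$
The limits below are multivariable versions of the functions behind Trivedi's Hilbert-Kunz density \cite{Tr}. Their existence is proved by an argument which is standard in Hilbert-Kunz theory, cf. \cite{PT}. What matters for us is the inequality \eqref{super}. A one-variable analog is the convexity of continuous rank functions in \cite{BPS}.

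\begin{proposition}\label{frob}
There is a locally Lipschitz function $h^M:V\to\RR$ such that for every $R>0$
\begin{equation}\label{unif}
\lim_{e\to\infty}\ \sup_{\|D\|\leq Rq}\left|q^{-n}h^M_e(D)-h^M(D/q)\right|=0.
\end{equation}
Moreover, for all $\xi\in V$, $\alpha\in\Bigc(X)$ and $\beta\in\Amp(X)$,
\begin{equation}\label{super}
h^M(\xi+\alpha)+h^M(\xi+\beta)\leq h^M(\xi)+h^M(\xi+\alpha+\beta).
\end{equation}
\end{proposition}
\begin{proof}
We drop $M$ from the notation. Let $E$ be an effective Cartier divisor on $X$ and let $B$ be very ample. The pullback of a general member of $|B|$ contains no associated point of the scheme $\pi^*E$. The two divisors therefore give an exact Koszul sequence
$$0\to\OO_Y\to\pi^*\OO_X(E)\oplus\pi^*\OO_X(B)\to\pi^*\OO_X(E+B).$$
Tensoring with the vector bundle $F^{e*}M\otimes\pi^*\OO_X(D)$ and taking sections yields
\begin{equation}\label{super0}
h_e(D+E)+h_e(D+B)\leq h_e(D)+h_e(D+E+B).
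\end{equation}

Choose a very ample divisor $A$ on $X$ such that $\pi_*(M^\vee)\otimes\OO_X(A)$ and $\pi_*F_*\OO_Y\otimes\OO_X(A)$ are globally generated. As $\pi$ is birational, there are maps
\begin{equation}\label{inj}
M\to\pi^*\OO_X(A)^{\oplus\, \mathrm{rk}M},\qquad \pi^*\OO_X(-A)^{\oplus p^n}\to F_*\OO_Y
\end{equation}
which are isomorphisms at the generic point. They are injective, and so are the Frobenius pullbacks of the first one. Pick an integer $c$ such that $cA\pm D$ is linearly equivalent to an effective divisor for every basis vector $D$. The same then holds for $c\|D\|A-D$ with $D$ arbitrary, and the first map in \eqref{inj} gives
\begin{equation}\label{bound}
h_e(D)\leq \mathrm{rk}M\cdot h^0\big(Y,(q+c\|D\|)\pi^*A\big)\leq C_Rq^n\quad\text{for }\|D\|\leq Rq.
\end{equation}
Here and below, $C_R$ stands for various constants independent of $e$ and $D$.

For $B$ very ample, the function $j\mapsto h_e(D+jB)$ is non-decreasing, and it is convex by \eqref{super0}. Hence
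$$0\leq h_e(D+B)-h_e(D)\leq \frac{h_e(D+qB)}{q}.$$
Each basis vector is a difference of two very ample divisors, so \eqref{bound} implies
\begin{equation}\label{lip}
|h_e(D)-h_e(D')|\leq C_Rq^{n-1}\|D-D'\|\quad\text{for }\|D\|,\|D'\|\leq Rq.
\end{equation}

The second map in \eqref{inj} and the projection formula show that $p^nh_e(D-A)\leq h_{e+1}(pD)$. Fix $\xi\in V$ and let $c_e=q^{-n}h_e(\lfloor q\xi\rfloor)$, where we round down each coordinate. By \eqref{lip} we get $c_{e+1}\geq c_e-Cp^{-e}$. The sequence $c_e$ is bounded by \eqref{bound}, so it converges, and we call its limit $h(\xi)$. Both the Lipschitz property of $h$ and \eqref{unif} now follow from \eqref{lip}.

Finally, apply \eqref{super0} to the divisors $\lfloor q\xi\rfloor$, $\lfloor qs\rfloor E$ and $\lfloor qt\rfloor B$, where $s,t>0$. In the limit this is \eqref{super} for $\alpha=sE$ and $\beta=tB$. All rational big classes $\alpha$ and rational ample classes $\beta$ have this form, and the general case follows by continuity.
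\end{proof}

For Gorenstein rings the $F$-signature is a difference of two Hilbert-Kunz multiplicities \cite{HL}, and graded Hilbert-Kunz functions can be read off from syzygy bundles \cite{Br,Tr}. The next result carries this over to all divisors in a bounded region at once. It does not require $K_X$ to be $\mathbb{Q}$-Cartier.

\begin{proposition}\label{three}
For every $R>0$ there are $\pi:Y\to X$ as above and vector bundles $M_0,M_1$ on $Y$ such that
\begin{equation}\label{diff}
a_e(D)=h_e^{\OO_Y}(D)+h_e^{M_0}(D)-h_e^{M_1}(D)
\end{equation}
for all large $e$ and all $D\in\Pic(X)$ with $\|D\|\leq Rq$.
\end{proposition}
\begin{proof}
Let $\omega$ be the dualizing sheaf of $X$. Normality gives $\mathcal{H}om(\omega,\omega)=\OO_X$, so for every coherent sheaf $\mathcal{G}$ there are natural isomorphisms
$$\Hom(\mathcal{G},\OO_X)=\Hom(\mathcal{G}\otimes\omega,\omega)=H^n(X,\mathcal{G}\otimes\omega)^\vee.$$
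In particular $H^n(X,\omega)$ is a line, with generator $\eta$ say, and a map $\OO_X\to\mathcal{G}$ splits if and only if $\eta$ has nonzero image in $H^n(X,\mathcal{G}\otimes\omega)$. Taking $\mathcal{G}=F^e_*\OO_X(D)$, we find that $I_e(D)$ is the kernel of
\begin{equation}\label{ker1}
H^0(X,D)\to H^n(X,F^{e*}\omega\otimes\OO_X(D)),\qquad f\mapsto f\cdot F^{e*}\eta.
\end{equation}

Realize $\omega$ as a fractional ideal, let $\omega^m$ be its ordinary powers, and let $\pi:Y=\mathrm{Proj}_X\bigoplus_m\omega^m\to X$ be its blowup. Then $\omega\cdot\OO_Y=\OO_Y(W)$ is invertible, and $\omega^m\to R\pi_*\OO_Y(mW)$ is an isomorphism for all large $m$. The natural map $F^{e*}\omega\to\omega^q$ is an isomorphism outside a set of dimension at most $n-2$, so after any twist it induces an isomorphism on $H^n$. Also $\pi_*\OO_Y=\OO_X$. Let $\eta_Y\in H^n(Y,W)$ be the image of $\eta$. For all large $e$ and all $D$, we may thus rewrite \eqref{ker1} as
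\begin{equation}\label{ker2}
H^0(Y,\pi^*D)\to H^n(Y,qW+\pi^*D),\qquad f\mapsto f\cdot F^{e*}\eta_Y.
\end{equation}

By Fujita's vanishing theorem \cite{Fu} there is an ample divisor $H_0$ on $Y$ such that $H^i(Y,H_0+N)=0$ for all $i>0$ and all nef Cartier divisors $N$. Choose a very ample divisor $H$ on $Y$ such that $W+H-H_0+\pi^*\xi$ is nef whenever $\|\xi\|\leq R$. The Koszul complex of $n+1$ sections of $H$ without common zeros is an exact sequence of vector bundles
\begin{equation}\label{koszul}
0\to\OO_Y(W)\to P^0\to\cdots\to P^{n-1}\xrightarrow{\ \delta\ }P^n\to 0,
\end{equation}
in which $P^j$ is a direct sum of copies of $\OO_Y(W+(j+1)H)$. It remains exact after applying $F^{e*}$ and twisting by $\pi^*D$. If $\|D\|\leq Rq$, then $q(W+(j+1)H)+\pi^*D-H_0$ is nef, so the sheaves $(F^{e*}P^j)(\pi^*D)$ have no higher cohomology. The iterated connecting homomorphism therefore identifies $H^n(Y,qW+\pi^*D)$ with the cokernel of
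\begin{equation}\label{coker}
F^{e*}\delta:H^0\big(Y,(F^{e*}P^{n-1})(\pi^*D)\big)\to H^0\big(Y,(F^{e*}P^n)(\pi^*D)\big).
\end{equation}
The case $e=0$, $D=0$ shows that $\eta_Y$ is represented by some $\gamma\in H^0(Y,P^n)$. By naturality of connecting homomorphisms, $f\cdot F^{e*}\eta_Y$ is represented by $f\cdot F^{e*}\gamma$. So $f\in I_e(D)$ if and only if $f\cdot F^{e*}\gamma$ lies in the image of \eqref{coker}.

Now let $M_0=\ker\delta$ and $M_1=\ker\big((\delta,\gamma):P^{n-1}\oplus\OO_Y\to P^n\big)$. Since $\delta$ is surjective, these are vector bundles which fit into an exact sequence $0\to M_0\to M_1\to\OO_Y\to0$. We have just shown that
$$0\to H^0\big(Y,(F^{e*}M_0)(\pi^*D)\big)\to H^0\big(Y,(F^{e*}M_1)(\pi^*D)\big)\to I_e(D)\to 0$$
is exact, and counting dimensions gives \eqref{diff}.
\end{proof}

By Propositions \ref{frob} and \ref{three}, there is a locally Lipschitz function $\rho_X:V\to\RR_{\geq 0}$ such that for every $R$
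\begin{equation}\label{rho}
\lim_{e\to\infty}\ \sup_{\|D\|\leq Rq}\left|q^{-n}a_e(D)-\rho_X(D/q)\right|=0,
\end{equation}
and with the bundles of Proposition \ref{three} we have
\begin{equation}\label{rho3}
\rho_X=h^{\OO_Y}+h^{M_0}-h^{M_1}\quad\text{on }\{\|\xi\|<R\}.
\end{equation}
By \eqref{support}, $\rho_X(\xi)=0$ for $\|\xi\|>R_0$. For a Cartier divisor $L\not\equiv 0$, the sum in \eqref{sig} has $O(q)$ nonzero terms, and by \eqref{rho} its normalized value differs from the Riemann sum $q^{-1}\sum_m\rho_X(mL/q)$ by $o(1)$. So the limit \eqref{sig} exists, and it is the value at $L$ of
\begin{equation}\label{integral}
s_X(\xi)=\int_0^\infty\rho_X(t\xi)\,dt,\qquad \xi\in V\setminus\{0\}.
\end{equation}
The right hand side is continuous and homogeneous of degree $-1$, so it is the function described in the introduction.

The density itself has corners. For example $\rho_{\PP^1}(x)=\min(x,2-x)_+$, where $x_+=\max(x,0)$. To see that integration removes them we use a variant of \cite[Proposition 2.3]{CT}, which is based in turn on \cite[Theorem 5.2(a)]{ELMNP}. That result derives a Lipschitz bound from monotonicity along a cone together with homogeneity. Our functions are not homogeneous, and averaging along rays takes over this role.

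\begin{proposition}\label{ray}
Let $\mathcal{A},\mathcal{B}$ be nonempty open convex cones in a finite-dimensional normed space $V$. Let $h:V\to\RR$ be locally Lipschitz, and assume that
\begin{equation}\label{super2}
h(\xi+\alpha)+h(\xi+\beta)\leq h(\xi)+h(\xi+\alpha+\beta)
\end{equation}
for all $\xi\in V$, $\alpha\in\mathcal{B}$ and $\beta\in\mathcal{A}$. Then for every $T>0$ the function $G(\xi)=\int_0^Th(t\xi)\,dt$ belongs to $C^{1,1}_{\rm loc}(\mathcal{B})$.
\end{proposition}
\begin{proof}
Let $U$ be an open ball whose closure lies in $\mathcal{B}$. Choose $\kappa>0$ such that $\xi\pm\kappa v\in\mathcal{B}$ for all $\xi\in U$ and $\|v\|\leq 1$. Let $\Lambda$ be a Lipschitz constant for $h$ on a neighborhood of $[0,T]\cdot\overline{U}$.

Suppose first that $h$ is smooth. Scaling $\alpha$ and $\beta$ to zero in \eqref{super2} gives $\partial_\alpha\partial_\beta h\geq 0$ at every point of $V$. With $\alpha=\xi\pm\kappa v$ this reads
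$$\kappa\,|\partial_v\partial_\beta h|\leq\partial_\xi\partial_\beta h\qquad(\xi\in U,\ \|v\|\leq1,\ \beta\in\mathcal{A}).$$
At the point $t\xi$, the right hand side is the derivative in $t$ of $(\partial_\beta h)(t\xi)$. Consequently
\begin{equation}\label{hess}
\begin{split}
|\partial_v\partial_\beta G(\xi)|&\leq\int_0^Tt^2\,|(\partial_v\partial_\beta h)(t\xi)|\,dt\\
&\leq\frac{T^2}{\kappa}\big((\partial_\beta h)(T\xi)-(\partial_\beta h)(0)\big)\leq\frac{2T^2\Lambda}{\kappa}\|\beta\|.
\end{split}
\end{equation}
The cone $\mathcal{A}$ contains a basis of $V$, so \eqref{hess} bounds the whole Hessian of $G$ on $U$, by a constant which depends on $h$ only through $\Lambda$.

In general, let $h_j\to h$ be convolutions of $h$ with nonnegative mollifiers whose supports shrink to $0$. They satisfy \eqref{super2}, and for large $j$ their gradients are bounded by $\Lambda$ on $[0,T]\cdot\overline{U}$. The corresponding functions $G_j$ converge uniformly to $G$ on $U$, and have uniformly bounded gradients and Hessians there. By the Arzel\`a-Ascoli theorem, $G$ is $C^1$ on $U$ with Lipschitz gradient.
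\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $U$ be a ball with closure in $\Bigc(X)$. Choose $T$ and $R$ such that $R_0<T\|\xi\|<R$ for all $\xi\in U$. By \eqref{rho3} and \eqref{integral}, on $U$ we have
$$s_X(\xi)=\int_0^Th^{\OO_Y}(t\xi)\,dt+\int_0^Th^{M_0}(t\xi)\,dt-\int_0^Th^{M_1}(t\xi)\,dt.$$
By Proposition \ref{frob}, we can apply Proposition \ref{ray} to each of the three terms, with $\mathcal{A}=\Amp(X)$ and $\mathcal{B}=\Bigc(X)$. Hence $s_X\in C^{1,1}_{\rm loc}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have seen that the limit exists and is given by \eqref{integral}. Uniqueness holds because rational classes are dense. When $\xi$ varies in a compact subset of $V\setminus\{0\}$, the integral \eqref{integral} can be taken over a fixed bounded interval, so $s_X$ inherits the local Lipschitz property of $\rho_X$. If $D$ is not pseudoeffective then $a_e(D)=0$. Thus $\rho_X$ vanishes outside the closure of $\Bigc(X)$, and by continuity also on its boundary. The same is then true of $s_X$.
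\end{proof}

\section{The $F$-signature along an ample segment}\label{s3}
A function which is twice differentiable at $0$ has a second order Taylor expansion there. Theorem \ref{t3} is therefore a consequence of the following more precise statement.

\begin{proposition}\label{example}
There are $X,\xi,v$ as in Theorem \ref{t3}, a smooth function $\varphi$ defined near $0\in\RR$, and a constant $c>0$, such that
\begin{align}
s_X(\xi+\ve v)&=\varphi(\ve)&&\text{for all small }\ve\leq 0,\label{left}\\
s_X(\xi+\ve v)&\geq\varphi(\ve)+c\ve^2&&\text{for }\ve=p^{-e}\text{ and all large }e.\label{right}
\end{align}
\end{proposition}

We first need a lemma on binary forms. Functions like the $r$ below are familiar from the theory of $p$-fractals \cite{MT,BST}, and we prove directly the properties that we use.

Fix a power $Q\geq 200$ of $p$. For $0\leq i,j\leq p-1$ let $c_{ij}(\lambda)$ be the coefficient of $z^i$ in $(1-z)^j(1-\lambda z)^{p-1-j}$. This polynomial in $\lambda$ is nonzero, since $c_{ij}(1)=\pm\binom{p-1}{i}$. We can therefore fix $\lambda\in k\setminus\{0,1\}$ such that
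\begin{equation}\label{generic}
c_{ij}(\lambda)\neq0\quad\text{for all }i,j,\qquad 1+\lambda+\cdots+\lambda^l\neq0\quad\text{for }0\leq l<Q.
\end{equation}
In $S=k[x_0,x_1]$ consider the linear forms
$$\ell_1=x_0,\quad \ell_2=x_1,\quad \ell_3=x_1-x_0,\quad \ell_4=x_1-\lambda x_0.$$
Given $\tau=(\tau_1,\dots,\tau_4)$ we always write $\sigma=\tau_2+\tau_3+\tau_4$. For $\nu\in\ZZ$ and $\tau\in\ZZ_{\geq0}^4$ put $g_\tau=\prod_i\ell_i^{\tau_i}$, and let $r_q(\nu,\tau)$ be the dimension of the image of $g_\tau S_{\nu-1}$ in $S/(x_0^q,x_1^q)$. This ring is Gorenstein, so $r_q(\nu,\tau)$ is also the rank of the pairing
\begin{equation}\label{pairing}
S_{\nu-1}\times S_{\nu'-1}\to k,\qquad (f,f')\mapsto\text{coefficient of }(x_0x_1)^{q-1}\text{ in }ff'g_\tau,
\end{equation}
where $\nu'=2q-\nu-\tau_1-\sigma$.

\begin{lemma}\label{binary}
There is a Lipschitz function $r:\RR\times\RR^4_{\geq0}\to\RR$ such that $r(\nu/q,\tau/q)=r_q(\nu,\tau)/q$ for all $q,\nu,\tau$. If we set
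$$r_0(\mu,\tau):=\min(\mu,\ 2-\mu-\tau_1-\sigma,\ 1-\tau_1,\ 1-\sigma)_+,$$
then the following hold.
\begin{itemize}
\item[(a)] We have $r\geq r_0$, with equality if $\tau_1\geq\sigma$ or if $\mu+\tau_1+\sigma\geq2$.
\item[(b)] Let $q\geq Q$, and let $\mu$ and the $\tau_i\geq 0$ lie in $q^{-1}\ZZ$. Assume that $\tau_3,\tau_4>0$, that $\sigma\leq1$, and that
$$\tau_3+\tau_4=\frac1Q+\frac1q,\qquad\sigma=\tau_1+\frac2q,\qquad\mu=1-\sigma+\frac1q.$$
Then $r(\mu,\tau)=r_0(\mu,\tau)+1/q$.
\end{itemize}
\end{lemma}
\begin{proof}
Increasing some $\tau_i$ by one, while decreasing $\nu$ or $\nu'$ by one, restricts \eqref{pairing} to a subspace of codimension at most one in one of the factors. It follows that $r_q$ changes by at most one when any of its arguments changes by one.

Next, $r_q(\nu,\tau)=\dim N_{\nu-1}$ for the graded module $N=S/((x_0^q,x_1^q):g_\tau)$. Frobenius is flat on $S$, so the module attached to $pq$ and $p\tau$ is $F^*N$. It has a filtration with $\dim N_j$ factors $(S/(x_0^p,x_1^p))(-pj)$ for each $j$. In degree $p\nu-1$ only those with $j=\nu-1$ contribute, each with dimension $p$. Thus $r_{pq}(p\nu,p\tau)=p\,r_q(\nu,\tau)$. Hence $r$ is well defined and Lipschitz on points with coordinates in $\ZZ[1/p]$, and it extends by continuity.

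(a) Order the monomials of each degree by their exponent of $x_1$. The leading monomial of $g_\tau$ is $x_0^{\tau_1}x_1^\sigma$. So $r_q(\nu,\tau)$ is at least the number of monomials of $x_0^{\tau_1}x_1^\sigma S_{\nu-1}$ outside $(x_0^q,x_1^q)$, which is $\min(\nu,\nu',q-\tau_1,q-\sigma)_+$. On the other hand $r_q(\nu,\tau)\leq\min(\nu,\nu',q-\tau_1)_+$, by \eqref{pairing} and because $x_0^{\tau_1}$ divides $g_\tau$. These two bounds give (a).

(b) Multiply all variables by $q$, and put $q'=q/Q$. We now have integers with $\tau_3+\tau_4=q'+1$, $\sigma=\tau_1+2$ and $1\leq\nu=q-\sigma+1<q$. Then $\nu'=\nu$, and the lower bound in (a) equals $\nu-1$. So we must show that $r_q(\nu,\tau)=\nu$.

Let $f\in S_{\nu-1}$ satisfy $fg_\tau\in(x_0^q,x_1^q)$. With $z=x_0/x_1$ we can write
$$fg_\tau=x_0^{\tau_1}x_1^q\,f(z,1)\,\psi(z),\qquad\psi(z)=(1-z)^{\tau_3}(1-\lambda z)^{\tau_4}.$$
The monomial $x_0^{\tau_1}x_1^qz^i$ lies outside $(x_0^q,x_1^q)$ exactly when $1\leq i\leq\nu$. Therefore
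$$f(z,1)\equiv f(0,1)/\psi(z)\mod z^{\nu+1}.$$
The left hand side has degree less than $\nu$. If the coefficient of $z^\nu$ in $1/\psi$ is nonzero, we get $f(0,1)=0$ and then $f=0$, as required. To compute this coefficient, write
$$\frac{1}{\psi(z)}=\frac{(1-z)^{q'-\tau_3}(1-\lambda z)^{q'-\tau_4}}{(1-z^{q'})(1-\lambda^{q'}z^{q'})}.$$
The two exponents in the numerator are nonnegative and add up to $q'-1$. If $q'-\tau_3=\sum_{p^s<q'}j_sp^s$ in base $p$, the numerator is thus
$$\prod_{p^s<q'}\big((1-z)^{j_s}(1-\lambda z)^{p-1-j_s}\big)^{p^s}.$$
Write $\nu=lq'+\sum_{p^s<q'}i_sp^s$ with $0\leq i_s<p$ and $0\leq l<Q$. The coefficient of $z^\nu$ in $1/\psi$ is then $(1+\lambda+\cdots+\lambda^l)^{q'}\prod_sc_{i_sj_s}(\lambda)^{p^s}$, which is nonzero by \eqref{generic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
\emph{The variety.} Let $\mathbb{F}_5\to\PP^1$ be the Hirzebruch surface with fiber class $\Gamma$ and negative section $C$, where $C^2=-5$. It has Cox coordinates $x_0,x_1$ of class $\Gamma$, $y_0$ of class $C$, and $y_1$ of class $C+5\Gamma$. Let $P_i$ be the point $\{y_1=\ell_i=0\}$. Blow up $P_2,P_3,P_4$ once each, with exceptional curves $G_2,G_3,G_4$. Over $P_1$ blow up four times, always at the point lying on the strict transform of $\{y_1=0\}$, and let $E_1,\dots,E_4$ be the total transforms of the exceptional curves. Call the resulting surface $Z$. We write classes on $Z$ as
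$$\zeta=a\Gamma+bC-\sum_{j=1}^4m_jE_j-\sum_{i=2}^4u_iG_i.$$
For $-K_Z$ we have $a=7$, $b=2$ and $m_j=u_i=1$. Given $\zeta$ and $w\in\RR$, put $\beta_l=\sum_{j=1}^l(m_j-w)$ for $0\leq l\leq4$, and define
\begin{equation}\label{mutau}
\begin{gathered}
\mu(\zeta,w)=a-5w-\max_l\beta_l-\sum_{i=2}^4(u_i-w)_+,\\
\tau_1(\zeta,w)=\max_l\beta_l-\min_l\beta_l,\qquad\tau_i(\zeta,w)=|u_i-w|\quad(i=2,3,4).
\end{gathered}
\end{equation}
These functions of $(\zeta,w)$ are piecewise linear and positively homogeneous of degree one.

Let $D$ be an integral class on $Z$. The $l$-th exceptional curve over $P_1$ defines the monomial valuation in which $\ell_1$ has weight $1$ and $y_1$ has weight $l$. Hence $H^0(Z,D)$ is the direct sum, over the integers $0\leq w\leq b$, of the spaces
\begin{equation}\label{weight}
y_0^{b-w}y_1^w\ \ell_1^{\max_l\beta_l}\prod_{i=2}^4\ell_i^{(u_i-w)_+}\cdot S_{\mu(D,w)}.
\end{equation}
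By duality for Frobenius, $\Hom(F^e_*\OO_Z(D),\OO_Z)=H^0(Z,D')$ with $D'=(1-q)K_Z-D$. The value of $f'\in H^0(Z,D')$ on $f\in H^0(Z,D)$ is the Frobenius trace of $ff'$. This can be computed on the toric surface $\mathbb{F}_5$, where it is the $q$-th root of the coefficient of $(x_0x_1y_0y_1)^{q-1}$. So $a_e(D)$ is the rank of the bilinear pairing given by this coefficient.

The summand of index $w$ for $D$ pairs only with the summand of index $q-1-w$ for $D'$, which occurs when $b-q+1\leq w\leq q-1$. Passing from $(D,w)$ to $(D',q-1-w)$ changes the signs of all the $\beta_l$ and $u_i-w$. The pairing between these two summands is therefore \eqref{pairing}, with $\nu=\mu(D,w)+1$ and $\tau=\tau(D,w)$. We obtain
\begin{equation}\label{aeZ}
a_e(D)=\sum_{w=\max(0,\,b-q+1)}^{\min(b,\,q-1)}r_q\big(\mu(D,w)+1,\tau(D,w)\big).
\end{equation}
For fixed $D$ and large $q$, comparison with \eqref{weight} gives $a_e(D)=h^0(Z,D)$, that is $I_e(D)=0$. Thus $Z$ is globally $F$-regular. From \eqref{rho}, \eqref{aeZ} and Lemma \ref{binary} we get
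\begin{equation}\label{rhoZ}
\rho_Z(\zeta)=\int_{[0,b]\cap[b-1,1]}r\big(\mu(\zeta,w),\tau(\zeta,w)\big)\,dw.
\end{equation}

Let $d=n-2$ and $X=Z\times\PP^d$, and let $H$ be the hyperplane class of $\PP^d$ (so $H=0$ if $d=0$). The trace pairing of a product is the tensor product of the trace pairings, hence $a_e(D+jH)=a_e(D)\,a_e(jH)$. On $\PP^d$ we have $a_e(jH)=h^0(\PP^d,jH)$ for $j<q$. It follows that $X$ is globally $F$-regular, that $\rho_X(\zeta+xH)=0$ whenever $\rho_Z(\zeta)=0$, and that
\begin{equation}\label{rhoX}
\rho_X(\zeta+xH)=\frac{x^d}{d!}\,\rho_Z(\zeta)\quad\text{for }0<x<1.
\end{equation}

\emph{The segment.} Put $\bar m=\frac14\sum_jm_j$. We choose the coordinates of a class $\zeta_0$ in $\ZZ[1/p]$, subject to
\begin{equation}\label{order}
0<m_4<u_2<u_3<\bar m<m_3<m_2<m_1<u_4<b<\frac3Q,
\end{equation}
\begin{equation}\label{eqs}
u_4=u_3+\frac1Q,\qquad u_2=m_4+\frac1Q,\qquad a=1+u_4+\sum_{j=1}^4m_j.
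\end{equation}
One real solution has
$$(m_4,u_2,u_3,m_3,m_2,m_1,u_4,b)=\frac{1}{6Q}(1,7,9,12,13,14,15,16).$$
To get one in $\ZZ[1/p]$, perturb $u_3$, $b$ and the $m_j$, and define $u_4,u_2,a$ by \eqref{eqs}.

We check that $\zeta_0$ is ample. Its degrees on the components of the fibers of $Z\to\PP^1$ are $b$, $b-m_1$, $m_j-m_{j+1}$, $m_4$, $u_i$ and $b-u_i$, and its degree on $C$ is $a-5b$. All of these are positive. Moreover
$$\zeta_0=bC+(1-u_2-u_3)\Gamma+\sum_jm_j(\Gamma-E_j)+\sum_iu_i(\Gamma-G_i)$$
is an effective combination of these curves, in which $\Gamma$ has positive coefficient. So $\zeta_0$ is positive on all other curves too, $\zeta_0^2>0$, and the Nakai-Moishezon criterion applies. We set
$$\xi=\zeta_0+\tfrac13H,\qquad v=G_2-G_4,\qquad\zeta_\ve=\zeta_0+\ve v.$$
Passing from $\zeta_0$ to $\zeta_\ve$ replaces $u_2$ by $u_2-\ve$ and $u_4$ by $u_4+\ve$. We take $|\ve|$ so small that \eqref{order} still holds.

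For $0\leq w\leq b$, the functions \eqref{mutau} at $(\zeta_\ve,w)$ satisfy
\begin{equation}\label{sizes}
\mu\geq1-12b>\tfrac34,\qquad\tau_1\leq4b<\tfrac1{10},\qquad\sigma\leq3b<\tfrac1{10}.
\end{equation}
By homogeneity and Lemma \ref{binary}(a), this gives $\rho_Z(t\zeta_\ve)=0$ for $t\geq3$. Since $3b<1$, formulas \eqref{integral}, \eqref{rhoZ} and \eqref{rhoX} yield
\begin{equation}\label{sX}
s_X(\xi+\ve v)=\frac{1}{3^d\,d!}\int_0^3t^d\int_0^{tb}r\big(\mu(t\zeta_\ve,w),\tau(t\zeta_\ve,w)\big)\,dw\,dt.
\end{equation}
We define $\varphi(\ve)$ to be the same integral with $r$ replaced by $r_0$.

\emph{Smoothness of $\varphi$.} The substitution $w=t\theta$ gives
$$\varphi(\ve)=\frac{1}{3^d\,d!}\int_0^b\Psi\big(\mu(\zeta_\ve,\theta),\tau(\zeta_\ve,\theta)\big)\,d\theta,\qquad\Psi(\mu,\tau)=\int_0^3t^{d+1}r_0(t\mu,t\tau)\,dt.$$
In the range \eqref{sizes}, the number $T=2/(\mu+\tau_1+\sigma)$ is less than $3$, and it is larger than both $1/(\mu+\tau_1)$ and $1/(\mu+\sigma)$. We have $r_0(t\mu,t\tau)=0$ for $t\geq T$, while for $0\leq t\leq T$
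$$r_0(t\mu,t\tau)=t\mu-\big(t(\mu+\tau_1)-1\big)_+-\big(t(\mu+\sigma)-1\big)_+.$$
Integrating the three terms separately shows that $\Psi$ is a rational function without poles in this range. As functions of $\theta$, the $\mu(\zeta_\ve,\theta)$ and $\tau_i(\zeta_\ve,\theta)$ break only at the points $m_j,\bar m,u_i$. These points are distinct by \eqref{order} and depend affinely on $\ve$, and between them the functions are affine in $(\ve,\theta)$. Hence $\varphi$ is smooth.

\emph{Proof of \eqref{left}.} Let $J=[\bar m,m_3]$. For $w\in J$, evaluating \eqref{mutau} at $(\zeta_\ve,w)$ and using \eqref{eqs} gives
\begin{equation}\label{onJ}
\tau_1=w-m_4,\qquad\tau_3+\tau_4=\frac1Q+\ve,\qquad\sigma=\tau_1+2\ve,\qquad\mu=1-\sigma+\ve.
\end{equation}
As the $m_j$ decrease, we have $\tau_1=\sum_j(m_j-w)_++4(w-\bar m)_+$ for all $w$. To the left of $J$, the slope of $\tau_1$ is at most $-3$ and that of $\sigma$ is at least $-3$. Between $m_3$ and $u_4$, the slope of $\tau_1$ is at least $2$ and that of $\sigma$ is $1$. Beyond $u_4$ the two slopes are $4$ and $3$. So $\tau_1-\sigma$ attains its minimum $-2\ve$ on $J$.

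If $\ve\leq0$, it follows that $\tau_1\geq\sigma$ at $(\zeta_\ve,w)$ for every $w$, and by homogeneity also at $(t\zeta_\ve,w)$ for every $t>0$. By Lemma \ref{binary}(a), $r=r_0$ throughout \eqref{sX}, which proves \eqref{left}.

\emph{Proof of \eqref{right}.} Let $\ve=1/q$, where $q\geq Q$ is so large that $q\zeta_0$ is integral. The function
$$\Delta(t,w)=(r-r_0)\big(\mu(t\zeta_\ve,w),\tau(t\zeta_\ve,w)\big)$$
is nonnegative, and it is Lipschitz with a constant independent of $q$. By \eqref{order}, \eqref{sizes} and \eqref{onJ}, Lemma \ref{binary}(b) applies at $t=1$ and every $w\in J\cap q^{-1}\ZZ$, and it gives $\Delta(1,w)=1/q$. So there is $c_1\in(0,1)$, independent of $q$, such that $\Delta\geq1/(2q)$ on the square of side $c_1/q$ centered at each of these points. For large $q$ the squares are disjoint, they lie in the domain of integration of \eqref{sX} and in $\{t\geq\frac12\}$, and there are at least $q|J|/2$ of them. Therefore
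$$s_X(\xi+\ve v)-\varphi(\ve)\geq\frac{1}{6^d\,d!}\cdot\frac{q|J|}{2}\cdot\frac{c_1^2}{q^2}\cdot\frac{1}{2q}=c\,\ve^2,$$
with $c>0$ independent of $q$. This is \eqref{right}.
\end{proof}

\end{document}
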